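\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathds{1}}

\title{Exact Kesten--Stigum criterion and strong law for Galton--Watson processes with general types}
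\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-type Galton--Watson processes with a measurable type space and possibly infinite generations. For any positive eigenfunction of the mean kernel, we compute the expected limit of the additive martingale: it is the initial value times the probability that an explicit series along the spinal Markov chain converges. This gives a necessary and sufficient Kesten--Stigum condition without any irreducibility, recurrence or uniformity hypothesis. In the supercritical case, we then prove that the type distribution converges almost surely as soon as the spinal chain is ergodic, with no moment condition and no rate of ergodicity. These results extend the theorems of Andr\'e and Duchamps on countably many types and settle three questions that they left open. We end with an application to age-structured populations.
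\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

For a supercritical Galton--Watson process with finitely many types, the theorem of \citet{KS66} answers two questions. The population grows like its mean exactly when an $L\log L$ moment is finite, and the renormalized population then converges almost surely to a random multiple of a fixed vector. With infinitely many types, both statements have usually been proved under extra hypotheses that control the types uniformly.

\citet{AD25} removed these hypotheses when the type space is countable and the mean matrix is positive recurrent. They found a sharp $L\log L$ condition and proved that the type distribution converges in probability. They left three questions open. Is their condition still necessary in the null recurrent case? Does the type distribution always converge almost surely? Do the results extend to general type spaces? We answer the first question in the negative, and give a criterion that is sharp in all cases, recurrent or not. We answer the other two in the affirmative.

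The rest of this section sets up the model and states the results (Theorem~\ref{thm:ks}, Corollary~\ref{cor:rec} and Theorem~\ref{thm:types}). Section~\ref{sec:ex} gives examples that separate them from earlier ones. The proofs occupy Sections~\ref{sec:ks} and~\ref{sec:types}, and Section~\ref{sec:appli} treats age-structured populations.

\subsection*{Notation}
Types belong to a measurable space $(\X,\mathcal A)$, and all sets and functions are taken measurable. For a measure $\mu$, a kernel $P$ and a function $f$, we write $\mu(f)=\int f\,d\mu$ and $Pf(x)=\int P(x,dy)f(y)$. When $\X$ is countable, measures are identified with vectors and kernels with matrices. We set $\mathbb N=\{0,1,\dots\}$ and
\[
\psi(t)=|t|\wedge t^2,\qquad t\in\mathbb R.
\]

\subsection*{The model}
An individual of type $x$ has a finite or infinite sequence of children. The law of the sequence of their types depends measurably on $x$, and individuals reproduce independently given their types. We denote by $L^{(x)}$ the point measure of the types of these children, and by $M(x,A)=\E[L^{(x)}(A)]\in[0,\infty]$ the mean kernel. The initial population is deterministic and at most countable. We write $\PP_x$ when it consists of one individual of type $x$.

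Individuals carry Ulam--Harris labels. An individual $u$ has generation $|u|$, type $x_u$ and ancestors $u_0,\dots,u_{|u|}=u$, and $\T^u$ is the typed tree formed by $u$ and its descendants. Sums over $u$ run over the individuals that are present. Generation $n$ is described by $Z_n=\sum_{|u|=n}\delta_{x_u}$, and $\F_n$ is generated by the typed genealogy up to generation $n$. The following is assumed throughout.

\begin{assumption}\label{ass:h}
There are $\rho\in(0,\infty)$ and $h:\X\to(0,\infty)$ such that $Mh=\rho h$ and $0<Z_0(h)<\infty$.
\end{assumption}

The \emph{weight} of $u$ is $w_u=\rho^{-|u|}h(x_u)$. The additive martingale is
\[
W_n=\rho^{-n}Z_n(h)=\sum_{|u|=n}w_u ,
\]
and $W$ is its almost sure limit. The \emph{spinal chain} $(X_n)$ is the Markov chain with kernel
\[
P(x,dy)=\frac{M(x,dy)h(y)}{\rho h(x)}.
\]
Its law is denoted by $\bP_x$ when $X_0=x$, and by $\bP$ when $X_0$ has law $h(x)Z_0(dx)/W_0$. Induction on $n$ gives the usual many-to-one formula: for $F\geq0$,
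\begin{equation}\label{eq:mto}
\E\Big[\sum_{|u|=n}w_u\,F(x_{u_0},\dots,x_{u_n})\Big]=W_0\,\bE\big[F(X_0,\dots,X_n)\big].
\end{equation}

We speak of the \emph{countable recurrent case} when $\X$ is countable, $\rho>1$, and $P$ is irreducible and recurrent. Since $P^n_{aa}=\rho^{-n}M^n_{aa}$, this means that $M$ is irreducible, has Perron value $\rho>1$ and is recurrent in the sense of \citet{VJ67}. Together with aperiodicity, this is the framework of \citet{AD25}.

\subsection*{Related works}
Most criteria for the non-degeneracy of $W$ rest on the change of measure of \citet{LPP95}. On general type spaces, \citet{Ath00} gives a sufficient condition that is uniform in the type. \citet{BK04} prove uniform integrability when a series of truncated moments along the spinal chain converges. They prove degeneracy when the weight of the spine is unbounded, or when a second series, which only sees large reproduction events, diverges. These conditions are not complementary in general. For one type in a varying environment, the gap was recently closed by \citet{Iye26}, the sufficient condition going back to \citet{Goe76}. For branching random walks, a necessary and sufficient condition is due to \citet{AI09}. For general multi-type Crump--Mode--Jagers processes, \citet{Jag89} proves that an $L\log L$ condition is sufficient, and \citet{Olo09} studies its necessity under further hypotheses.

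In the countable recurrent case, let $T$ be the first return time of the spinal chain to a state $a$. Given the chain, let the $Y_k$ be independent, with $Y_k$ distributed as $L^{(X_{k-1})}(h)$ biased by the number of children of type $X_k$. \citet{AD25} show that
\begin{equation}\label{eq:B}\tag{B}
\bE_a\Big[\log_+\sum_{k=1}^{T}\rho^{-k}Y_k\Big]<\infty
\end{equation}
implies $\E[W]=W_0$, and that it is necessary if $M$ is positive recurrent.

Almost sure convergence of the type distribution was proved by \citet{Moy67} for countably many types, under a second moment assumption. \citet{AD25} obtain it under either a variance condition or an $L\log L$ condition that includes an entropy term. On general spaces, \citet{AH76} assume that $\rho^{-n}M^n$ converges uniformly. \citet{BBC25} replace this by convergence in a weighted total variation norm at a rate $a_n$ with $\sum a_n/n<\infty$, together with a weighted $L\log L$ bound. Results of this kind are extended to weighted branching processes by \citet{VZ25}. Without any rate, convergence in $L^1$ holds under the $L\log L$ condition of \citet{Jag89}.

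\subsection*{Main results}
Our criterion involves the centered variable $D^{(x)}=\rho^{-1}L^{(x)}(h)-h(x)$. Define
\[
\gamma_n(x)=\frac1{h(x)}\,\E\Big[|D^{(x)}|\,\big(1\wedge\rho^{-n}|D^{(x)}|\big)\Big]\in[0,2],
\qquad
\Gamma=\sum_{n\geq0}\gamma_n(X_n).
\]
The series $\Gamma$ is a centered version of the one in the sufficient condition of \citet{BK04}. It turns out to determine $\E[W]$ exactly.

\begin{theorem}[Mean of the martingale limit]\label{thm:ks}
Under Assumption~\ref{ass:h} alone,
\begin{equation}\label{eq:main}
\E[W]=W_0\;\bP(\Gamma<\infty).
\end{equation}
Hence $(W_n)$ is uniformly integrable if and only if $\Gamma<\infty$ a.s., and $W=0$ a.s.\ if and only if $\Gamma=\infty$ a.s. If every bounded $P$-harmonic function is constant, then one of these two cases occurs, and it is the same one for all initial populations.
\end{theorem}

For a recurrent matrix, the criterion reduces to the convergence of a deterministic series. Let $\mathrm{LocExt}$ be the event that $Z_n(\{y\})\to0$ for every $y\in\X$.

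\begin{cor}[Sharp condition for recurrent matrices]\label{cor:rec}
In the countable recurrent case, positive or null, fix $a\in\X$ and let $T=\inf\{n\geq1:X_n=a\}$. The condition
\begin{equation}\label{eq:C}\tag{C}
\sum_{m\geq0}\rho^{-m}M^m_{aa}\;\bE_a\Big[1\wedge\sum_{j=0}^{T-1}\gamma_{m+j}(X_j)\Big]<\infty
\end{equation}
is equivalent to each of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E[W]=W_0$;
\item $\PP(W>0)>0$;
\item $\{W=0\}=\mathrm{LocExt}$ almost surely.
\end{enumerate}
\end{cor}

Thus \eqref{eq:B} and \eqref{eq:C} are equivalent for positive recurrent matrices. In Section~\ref{sec:ex} we show that \eqref{eq:C} is strictly weaker for null recurrent ones, and that (i) and (ii) are no longer equivalent for transient ones.

\begin{remark}
Suppose that $\rho>1$ and that $P$ has an invariant measure $\pi=h\tilde h$. The sum $\sum_n(1\wedge\rho^{-n}t)$ is comparable to $\log(1+t)$. So $\int\pi(dx)\bE_x[\Gamma]$ is finite if and only if
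\[
\int\tilde h(dx)\,\E\big[|D^{(x)}|\log(1+|D^{(x)}|)\big]<\infty .
\]
An $L\log L$ condition of the usual kind therefore asks for $\Gamma$ to be integrable, whereas only its finiteness matters. Varying environments and branching random walks also fall under Theorem~\ref{thm:ks}, by including time or position in the type. For one type in a varying environment, $\Gamma$ is deterministic and we get another form of the criterion of \citet{Iye26}.
\end{remark}

For the type distribution we need the spinal chain to be ergodic.

\begin{assumption}\label{ass:erg}
We have $\rho>1$, the $\sigma$-algebra $\mathcal A$ is countably generated, and there is a probability measure $\pi$ such that $\|P^n(x,\cdot)-\pi\|_{\mathrm{TV}}\to0$ for each $x\in\X$.
\end{assumption}

In this case $\pi$ is invariant, and $\tilde h(dx)=\pi(dx)/h(x)$ satisfies $\tilde hM=\rho\tilde h$ and $\tilde h(h)=1$. Bounded harmonic functions are constant, so the dichotomy of Theorem~\ref{thm:ks} applies.

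\begin{theorem}[Almost sure convergence of the type distribution]\label{thm:types}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item Under Assumption~\ref{ass:erg}, for every $f$ such that $f/h$ is bounded,
\begin{equation}\label{eq:slln}
\rho^{-n}Z_n(f)\longrightarrow W\,\tilde h(f)\qquad\text{almost surely.}
\end{equation}
If $\Gamma<\infty$ a.s., the convergence also holds in $L^1$.
\item Under Assumption~\ref{ass:erg}, for every $f\in L^1(\tilde h)$, \eqref{eq:slln} holds under $\PP_x$ for $\tilde h$-almost every $x$.
\item Consider the countable recurrent case. If $M$ is positive recurrent and aperiodic, then
\[
\sum_{y\in\X}\big|\rho^{-n}Z_n(\{y\})-W\tilde h_y\big|\,h(y)\longrightarrow0\qquad\text{almost surely.}
\]
If $M$ is null recurrent, then $\rho^{-n}Z_n(\{y\})\to0$ almost surely for every $y$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first statement of (iii) is the one that \citet{AD25} suggested might hold. In the null recurrent case they proved convergence in mean. Ergodicity cannot be dropped from (i): if $(W_n)$ is uniformly integrable under $\PP_x$, taking expectations in \eqref{eq:slln} gives $P^n(x,A)\to\pi(A)$ for all $A$. We do not address the true order of $Z_n(f)$ when the limit is zero. Note also that (ii) allows a null set of starting types, whereas \citet{BBC25}, under their stronger hypotheses, treat every starting type for $f$ dominated by their weight function.
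\end{remark}

\section{Examples and counter-examples}\label{sec:ex}

All our examples are built in the same way. Take a Markov kernel $P$ on a countable set, and integer-valued variables $\xi_x\geq0$ of mean $2$. An individual of type $x$ has $\xi_x$ children, whose types are drawn independently from $P(x,\cdot)$. Then $h=1$, $\rho=2$, the spinal kernel is $P$, and $D^{(x)}=\xi_x/2-1$.

If $\xi_x=2$, then $\gamma_n(x)=0$. If $\xi_x$ is distributed as a given variable $\xi$, then $\gamma_n(x)$ equals
\[
c_n=\E\big[|\xi/2-1|\,(1\wedge2^{-n}|\xi/2-1|)\big].
\]
As $t\to\infty$, the sum $\sum_n(n+1)^{-\alpha}(1\wedge2^{-n}t)$ is of order $(\log t)^{1-\alpha}$ if $0\leq\alpha<1$, and of order $\log\log t$ if $\alpha=1$. Therefore
\begin{equation}\label{eq:cn}
\sum_{n\geq0}\frac{c_n}{(n+1)^{\alpha}}<\infty\iff
\begin{cases}
\E[\xi(\log_+\xi)^{1-\alpha}]<\infty&\text{if }0\leq\alpha<1,\\
\E[\xi\log_+\log_+\xi]<\infty&\text{if }\alpha=1.
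\end{cases}
\end{equation}

\subsection*{Condition~\eqref{eq:B} is not necessary in the null recurrent case}
Let $P$ be the lazy simple random walk on $\mathbb Z^d$, with $d\in\{1,2\}$. Take $\xi_0=\xi$, and $\xi_x=2$ for $x\neq0$. Since $P^m_{00}$ is of order $(m+1)^{-d/2}$, Condition~\eqref{eq:C} at $a=0$ amounts to $\sum_m(m+1)^{-d/2}c_m<\infty$. By \eqref{eq:cn}, $W$ is non-degenerate if and only if
\[
\E\big[\xi\sqrt{\log_+\xi}\,\big]<\infty\quad(d=1),
\qquad\qquad
\E\big[\xi\log_+\log_+\xi\big]<\infty\quad(d=2).
\]
On the other hand, $Y_k$ is a size-biased copy of $\xi$ whenever $X_{k-1}=0$. So \eqref{eq:B}, for any choice of $a$, forces $\E[\xi\log_+\xi]<\infty$. If $\PP(\xi=k)$ is of order $(k\log k)^{-2}$, then \eqref{eq:B} fails and yet $(W_n)$ is uniformly integrable.

\subsection*{There is no dichotomy in the transient case}
Glue two copies of $\mathbb Z^3$ at their origins, and let $P$ be the lazy simple random walk on this graph. Its projection is the lazy walk on $\mathbb Z^3$, so $P^m_{00}$ is of order $(m+1)^{-3/2}$. Thus $M$ is irreducible, aperiodic and transient, with Perron value $2$. On the first copy minus the origin, take $\xi_x=\xi$ with $\E[\xi\log_+\xi]=\infty$. Elsewhere take $\xi_x=2$.

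Started from $0$, the walk eventually stays in one copy, each with probability $1/2$. By \eqref{eq:cn} with $\alpha=0$, $\Gamma$ is finite exactly when it stays in the second. Hence $\E_0[W]=1/2$, while $W_0=1$.

\subsection*{Almost sure convergence needs neither finite entropy nor a rate}
On $\mathbb N$, let $P_{k,k-1}=1$ for $k\geq1$, and let $P_{0k}=q_k>0$ be of order $(k\log k)^{-2}$. This chain is aperiodic and positive recurrent. Its invariant law $\pi_k=\pi_0\sum_{l\geq k}q_l$ is of order $1/(k\log^2k)$ and has infinite entropy. Take $\xi_x=\xi$ for all $x$, with $\E[\xi\log_+\xi]<\infty=\E[\xi^2]$. Our theorems give $\E[W]=W_0$ and $2^{-n}Z_n\to W\pi$ almost surely in $\ell^1(\mathbb N)$.

The second moment conditions of \citet{Moy67} and \citet{AD25} fail here. The other condition of \citet{AD25} asks that
\[
\sum_{x,y}\pi_x\,\E\big[L^{(x)}_y\log_+(L^{(x)}_y\pi_y^{-2})\big]
\]
be finite, but this sum is at least $-4\sum_y\pi_y\log\pi_y=\infty$. The convergence of $P^n$ is not uniform, as $P^n_{k0}=0$ for $k>n$. Finally, $\pi([n^2,\infty))$ is of order $1/\log n$, while $\bP_0(X_n\geq n^2)\leq n\sum_{l\geq n^2}q_l=O(1/n)$. So $\sum_n\|P^n(0,\cdot)-\pi\|_{\mathrm{TV}}/n=\infty$, and the hypothesis of \citet{BBC25} fails too.

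\section{Proof of Theorem~\ref{thm:ks}}\label{sec:ks}

We work under $\PP$ and do not change the measure on trees. For an individual $u$ of generation $n$, let
\[
\Delta_u=\sum_{v\text{ child of }u}w_v-w_u .
\]
Given $\F_n$, the $(\Delta_u)_{|u|=n}$ are independent and centered, and $\Delta_u$ is distributed as $\rho^{-n}D^{(x_u)}$. In particular,
\begin{equation}\label{eq:psi}
\E[\psi(\Delta_u)\mid\F_n]=w_u\gamma_n(x_u).
\end{equation}
The main observation is that the sum of these quantities over the whole population is always finite, whether $W$ is degenerate or not.

\begin{lem}\label{lem:finite}
Let $B_n=\sum_{|u|=n}w_u\gamma_n(x_u)$. Then $\sum_nB_n<\infty$ almost surely.
\end{lem}

\begin{proof}
We have $e^{-t}-1+t\geq\psi(t)/3$ for all real $t$. Indeed, the left-hand side is at least $t^2/2$ for $t\leq0$, at least $t^2/2-t^3/6$ on $[0,1]$, and by convexity at least $t/e$ for $t\geq1$. Using conditional independence and \eqref{eq:psi}, we get
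\[
\E\big[e^{-W_{n+1}}\mid\F_n\big]
=\prod_{|u|=n}\E\big[e^{-w_u-\Delta_u}\mid\F_n\big]
\geq\prod_{|u|=n}e^{-w_u}\Big(1+\frac{w_u\gamma_n(x_u)}3\Big)
\geq e^{-W_n}\Big(1+\frac{B_n}3\Big).
\]
The first equality holds for infinite generations by bounded convergence, since $w_u+\Delta_u\geq0$. Taking expectations and summing over $n$ yields $\E[\sum_ne^{-W_n}B_n]\leq3$. As $\sup_nW_n<\infty$ a.s., the lemma follows.
\end{proof}

We now remove the lineages along which the series becomes large. For $K>0$, set
\[
\Gamma_u=\sum_{k<|u|}\gamma_k(x_{u_k}),
\qquad
W_n^K=\sum_{|u|=n}w_u\one_{\{\Gamma_u\leq K\}}.
\]
For $|u|=n$, the indicator $I_u=\one_{\{\Gamma_u+\gamma_n(x_u)\leq K\}}$ is $\F_n$-measurable, and
\begin{equation}\label{eq:super}
W^K_{n+1}=\sum_{|u|=n}I_u(w_u+\Delta_u)\leq W_n^K+\sum_{|u|=n}I_u\Delta_u .
\end{equation}
So $(W^K_n)_n$ is a nonnegative supermartingale. Its limit $W^K$ is nondecreasing in $K$.

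\begin{prop}\label{prop:ui}
For every $K>0$, we have $\E[W^K]=W_0\,\bP(\Gamma\leq K)$.
\end{prop}

\begin{proof}
By \eqref{eq:mto}, $\E[W^K_n]=W_0\,\bP(\sum_{k<n}\gamma_k(X_k)\leq K)$, which decreases to $W_0\,\bP(\Gamma\leq K)$. It remains to check that $(W^K_n)_n$ is uniformly integrable. By \eqref{eq:psi} and \eqref{eq:mto},
\begin{equation}\label{eq:K}
\E\Big[\sum_uI_u\psi(\Delta_u)\Big]
=W_0\,\bE\Big[\sum_{n\geq0}\gamma_n(X_n)\one_{\{\sum_{k\leq n}\gamma_k(X_k)\leq K\}}\Big]\leq KW_0 .
\end{equation}
As in \citet{AH76}, we split the increments into an $L^2$ part and an $L^1$ part. Write $\Delta_u=\Delta_u'+\Delta_u''$, where $\Delta'_u$ and $\Delta''_u$ are obtained by centering $\Delta_u\one_{\{|\Delta_u|\leq1\}}$ and $\Delta_u\one_{\{|\Delta_u|>1\}}$ given $\F_{|u|}$. Their sums over a generation converge absolutely, because $\E[|\Delta_u|\mid\F_{|u|}]\leq2w_u$. The variables $I_u\Delta_u'$ are pairwise orthogonal, so \eqref{eq:K} gives
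\[
\sup_n\E\Big[\Big(\sum_{|u|<n}I_u\Delta'_u\Big)^2\Big]\leq KW_0,
\qquad
\E\Big[\sum_uI_u|\Delta''_u|\Big]\leq2KW_0 .
\]
By \eqref{eq:super}, we have $0\leq W^K_n\leq W_0+\sum_{|u|<n}I_u\Delta_u'+\sum_uI_u|\Delta''_u|$, and this upper bound is uniformly integrable.
\end{proof}

\begin{prop}\label{prop:exhaust}
Almost surely, $W^K\uparrow W$ as $K\to\infty$.
\end{prop}

\begin{proof}
Let $S_n=\sum_{|u|=n}w_u\Gamma_u$, which is integrable since $S_n\leq2nW_n$. Every child $v$ of an individual $u$ of generation $n$ has $\Gamma_v=\Gamma_u+\gamma_n(x_u)$. Hence
\[
\E[S_{n+1}\mid\F_n]=S_n+B_n ,
\]
and $S_n-\sum_{k<n}B_k$ is a martingale. We use the stopping argument of \citet{RS71}. For $b\in\mathbb N$, stop this martingale at the first $n$ such that $\sum_{k\leq n}B_k>b$. The stopped martingale is bounded below by $-b$, so it converges. Thus $(S_n)$ converges to a finite limit a.s.\ on $\{\sum_kB_k\leq b\}$. By Lemma~\ref{lem:finite}, $S^*=\sup_nS_n$ is therefore a.s.\ finite. Now
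\[
0\leq W_n-W^K_n=\sum_{|u|=n}w_u\one_{\{\Gamma_u>K\}}\leq S^*/K ,
\]
and it suffices to let $n\to\infty$ and then $K\to\infty$.
\end{proof}

Formula \eqref{eq:main} follows from the two propositions by monotone convergence. The two equivalences follow from it, since $(W_n)$ is uniformly integrable if and only if $\E[W]=W_0$.

For the last assertion, suppose that bounded harmonic functions are constant. If $H$ is a shift-invariant event of the spinal chain, then $x\mapsto\bP_x(H)$ is harmonic, hence constant. This constant is $0$ or $1$, because $\bP_{X_n}(H)\to\one_H$ a.s.\ by L\'evy's theorem. The functions $\gamma_n$ and $\gamma_{n+1}$ are finite and within a factor $\rho\vee\rho^{-1}$ of each other, so the event $\{\Gamma<\infty\}$ is shift-invariant. This proves Theorem~\ref{thm:ks}.

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
An irreducible recurrent chain has only constant bounded harmonic functions. So $\bP_x(\Gamma<\infty)$ is $0$ or $1$ and does not depend on $x$, and both (i) and (ii) are equivalent to $\bP_a(\Gamma<\infty)=1$.

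We first show that this is equivalent to \eqref{eq:C}. Under $\bP_a$, let $0=T_0<T_1<\cdots$ be the visit times of $a$, and put
\[
V_k=1\wedge\sum_{n=T_k}^{T_{k+1}-1}\gamma_n(X_n),
\qquad
\kappa(m)=\bE_a\Big[1\wedge\sum_{j=0}^{T-1}\gamma_{m+j}(X_j)\Big].
\]
Then $\Gamma<\infty$ if and only if $\sum_kV_k<\infty$. By the strong Markov property, $\bE_a[V_k]=\bE_a[\kappa(T_k)]$. Hence $\sum_k\bE_a[V_k]=\sum_mP^m_{aa}\kappa(m)$ is the series in \eqref{eq:C}. If it converges, then $\Gamma<\infty$ a.s.

Suppose that it diverges. Since $\rho>1$, the function $\kappa$ is nonincreasing. So for $k<l$,
\[
\bE_a[V_kV_l]=\bE_a[V_k\,\kappa(T_l)]\leq\bE_a[V_k\,\kappa(T_l-T_{k+1})]=\bE_a[V_k]\,\bE_a[V_{l-k-1}].
\]
Let $m_N$ be the mean of $\sum_{k\leq N}V_k$. The second moment of this sum is then at most $m_N+2m_N^2$, and $m_N\to\infty$. The Paley--Zygmund inequality gives
\[
\liminf_{N\to\infty}\bP_a\Big(\sum_{k\leq N}V_k\geq m_N/2\Big)\geq\frac18 .
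\]
Thus $\bP_a(\Gamma=\infty)$ is positive, hence equal to $1$.

It remains to deal with (iii). Fix $m$, and consider the event that $Z_k(\{a\})=0$ for all $k\geq m$. On this event, $W_n$ equals the total weight of the individuals of generation $n$ whose lineage avoids $a$ from generation $m$ on. By \eqref{eq:mto} and recurrence, this total weight tends to $0$ in mean. Hence $W=0$ a.s.\ on $\mathrm{LocExt}$, in all cases.

If \eqref{eq:C} holds, then $\PP_y(W>0)>0$ for every $y$, and
\[
\PP(W>0\mid\F_n)\geq\PP_y(W>0)\,\one_{\{Z_n(\{y\})\geq1\}} .
\]
The left-hand side converges to $\one_{\{W>0\}}$. So $W>0$ a.s.\ outside $\mathrm{LocExt}$, and (iii) holds.

For the converse we argue as in \citet{AD25}. Since $\sum_m\rho^{-m}M^m_{aa}=\infty$ and $\rho>1$, we have $M^m_{aa}>1$ for some $m$. An individual of type $a$ thus starts a supercritical single-type Galton--Watson process of type-$a$ descendants, observed every $m$ generations. By irreducibility $\PP(\mathrm{LocExt})<1$, so (iii) implies (ii).
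\end{proof}

\section{Proof of Theorem~\ref{thm:types}}\label{sec:types}

Define the random measures
\[
\mu_n(g)=\sum_{|u|=n}w_u\,g(x_u)=\rho^{-n}Z_n(hg).
\]
With $g=f/h$, the claim \eqref{eq:slln} reads $\mu_n(g)\to W\pi(g)$. The total mass $\mu_n(1)=W_n$ already converges, so upper bounds on $\mu_n(g)$ for $g\geq0$ are enough. Truncation can only lower a mean, so for an upper bound we never have to estimate the mean that it removes. This is why no moment condition appears.

We start with four lemmas. In the first three, we only assume that $\rho>1$ and that $\pi$ is a $\sigma$-finite invariant measure for $P$. We set $\tilde h=\pi/h$, so that $\tilde hM=\rho\tilde h$. A statement holds \emph{a.e.} if it holds $\PP_x$-almost surely for $\pi$-almost every $x$, and $o(1)$ denotes a random sequence that tends to $0$ as $n\to\infty$.

Let $\X_0\subset\X$. A functional $\phi$ of a typed tree, with values in $[0,\infty]$, is called \emph{$\X_0$-local} if:
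\begin{itemize}
\item it vanishes unless the type of the root is in $\X_0$;
\item its value is unchanged when one erases the strict descendants of a non-root individual whose type is in $\X_0$.
\end{itemize}
We write $\bar\phi(x)=\E_x[\phi]$.

\begin{lem}[Sums of local functionals]\label{lem:local}
Let $(\phi_j)_{j\geq0}$ be $\X_0$-local functionals such that $\sum_j\tilde h(\bar\phi_j)<\infty$. Then a.e.\ the sums below are finite, and
\begin{align}
\sum_{|u|\leq n}\rho^{-|u|}\phi_{n-|u|}(\T^u)
&=\sum_{|u|\leq n}\E_{x_u}\big[1\wedge\rho^{-|u|}\phi_{n-|u|}\big]+o(1)\label{eq:local1}\\
&\leq\sum_{|u|\leq n}\rho^{-|u|}\bar\phi_{n-|u|}(x_u)+o(1).\label{eq:local2}
\end{align}
\end{lem}

\begin{proof}
The integral of each of the three sums against $\int\tilde h(dx)\PP_x$ is at most $\sum_{j\leq n}\tilde h(\bar\phi_j)$, so they are finite a.e. The inequality \eqref{eq:local2} is clear, and we prove \eqref{eq:local1}.

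Put $\eta_{u,j}=\rho^{-|u|}\phi_j(\T^u)$. Summing separately over $\rho^m\leq t$ and $\rho^m>t$ gives
\[
\sum_{m\geq0}\rho^m(1\wedge\rho^{-m}t)^2\leq\frac{2\rho}{\rho-1}\,t,\qquad t\geq0 .
\]
Since $\tilde hM^m=\rho^m\tilde h$, it follows that
\[
\int\tilde h(dx)\,\E_x\Big[\sum_{u,j}(1\wedge\eta_{u,j})^2\Big]
=\sum_{j,m}\rho^m\int\tilde h(dx)\,\E_x\big[(1\wedge\rho^{-m}\phi_j)^2\big]
\leq\frac{2\rho}{\rho-1}\sum_j\tilde h(\bar\phi_j)<\infty .
\]
So for $\pi$-almost every $x$,
\begin{equation}\label{eq:square}
\E_x\Big[\sum_{u,j}(1\wedge\eta_{u,j})^2\Big]<\infty .
\end{equation}
Fix such an $x$. Almost surely, only finitely many pairs $(u,j)$ have $\eta_{u,j}>1$. For large $n$ none of them satisfies $|u|+j=n$, and the difference between the two sums in \eqref{eq:local1} equals
\[
R_n=\sum_{|u|\leq n}\zeta_{u,n-|u|},
\qquad\text{where}\quad
\zeta_{u,j}=1\wedge\eta_{u,j}-\E_{x_u}\big[1\wedge\rho^{-|u|}\phi_j\big].
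\]
We set $\zeta_{u,j}=0$ when the label $u$ is absent.

We claim that $\E_x[\zeta_{u,j}\zeta_{v,k}]=0$ for distinct labels $u$ and $v$. Say $|u|\leq|v|$, and let $\mathcal H_v$ be generated by the reproduction of all individuals other than $v$ and its descendants. Given $\mathcal H_v$, if $v$ is present, the tree $\T^v$ has law $\PP_{x_v}$. Hence $\E_x[\zeta_{v,k}\mid\mathcal H_v]=0$. Moreover, $\zeta_{v,k}$ vanishes unless $x_v\in\X_0$. Finally, $\zeta_{u,j}\one_{\{x_v\in\X_0\}}$ is $\mathcal H_v$-measurable: this is immediate if $u$ is not an ancestor of $v$, and follows from locality if it is. The claim follows.

Each pair $(u,j)$ contributes to exactly one $R_n$. By orthogonality, Fatou's lemma and \eqref{eq:square},
\[
\sum_n\E_x[R_n^2]\leq\sum_{u,j}\E_x[\zeta_{u,j}^2]<\infty .
\]
Thus $R_n\to0$ almost surely.
\end{proof}

\begin{lem}[Going back one generation]\label{lem:step}
If $g_j\geq0$ and $\sum_j\pi(g_j)<\infty$, then a.e.
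\begin{equation}\label{eq:step1}
\sum_{j=0}^n\mu_{n+1-j}(g_j)\leq\sum_{j=0}^n\mu_{n-j}(Pg_j)+o(1).
\end{equation}
In particular, for every nonnegative $g\in L^1(\pi)$ and every $k\in\mathbb N$, a.e.
\begin{equation}\label{eq:step2}
\mu_{n+k}(g)\leq\mu_n(P^kg)+o(1).
\end{equation}
\end{lem}

\begin{proof}
The functionals $\phi_j=\mu_1(g_j)$ are $\X$-local, with $\bar\phi_j=h\,Pg_j$ and $\tilde h(\bar\phi_j)=\pi(g_j)$. For these, \eqref{eq:local2} is exactly \eqref{eq:step1}. Taking $g_0=g$ and $g_j=0$ for $j\geq1$ gives \eqref{eq:step2} for $k=1$. We iterate, using $\pi(Pg)=\pi(g)$.
\end{proof}

For $\X_0\subset\X$, write $s(x)=P(x,\X_0)$ and $Qg=P(\one_{\X_0^c}\,g)$, so that
\[
Q^jg(x)=\bE_x\big[g(X_j);\ X_1,\dots,X_j\notin\X_0\big].
\]
We call $\X_0$ \emph{regenerative} if $0<\pi(\X_0)<\infty$ and if, with $\nu=\pi(\,\cdot\mid\X_0)$, we have for all $g\geq0$
\begin{equation}\label{eq:regen}
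P(\one_{\X_0}g)=s\,\nu(g)
\qquad\text{and}\qquad
\pi(g)=\pi(\X_0)\sum_{j\geq0}\nu(Q^jg).
\end{equation}
In the next lemma we group individuals by their last ancestor with type in $\X_0$. This is in the spirit of counting a population with a random characteristic, as in \citet{Ner81} and \citet{Jag89}.

\begin{lem}[Renewal inequality]\label{lem:renewal}
If $\X_0$ is regenerative and $g\in L^1(\pi)$ is nonnegative, then a.e.
\begin{equation}\label{eq:renewal}
\mu_n(g)\leq\sum_{j=0}^{n-1}\nu(Q^jg)\,\mu_{n-1-j}(s)+o(1).
\end{equation}
Consequently, $\limsup_n\mu_n(g)\leq W\pi(g)/\pi(\X_0)$ a.e.
\end{lem}

\begin{proof}
Let $G=\sum_nQ^ng$. By \eqref{eq:regen}, $\nu(Q^jG)<\infty$ for every $j$, so that $\nu(Q^j\one_{\{G=\infty\}})=0$. Using \eqref{eq:regen} again, $G$ is finite $\pi$-almost everywhere. We start the process from a type $x$ with $G(x)<\infty$.

Let $O_n$ be the contribution to $\mu_n(g)$ of the individuals whose whole lineage avoids $\X_0$. By \eqref{eq:mto}, $\sum_n\E_x[O_n]\leq h(x)G(x)$, so $O_n\to0$ a.s. Every other individual has a last ancestor, possibly itself, with type in $\X_0$. Therefore
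\[
\mu_n(g)=O_n+\sum_{|u|\leq n}\rho^{-|u|}\phi_{n-|u|}(\T^u),
\qquad
\phi_j=\sum_{|v|=j}w_v\,g(x_v)\,\one_{\{x_{v_0}\in\X_0;\ x_{v_1},\dots,x_{v_j}\notin\X_0\}} .
\]
The $\phi_j$ are $\X_0$-local. By \eqref{eq:mto}, $\bar\phi_j=hg_j$ with $g_j=\one_{\X_0}Q^jg$, and by \eqref{eq:regen}, $\sum_j\pi(g_j)=\pi(g)<\infty$. Lemma~\ref{lem:local} then gives
\[
\mu_n(g)\leq\sum_{j=0}^n\mu_{n-j}(g_j)+o(1).
\]
The term $j=n$ is at most $h(x)Q^ng(x)$, which tends to $0$. To the other terms we apply \eqref{eq:step1}, with $n-1$ in place of $n$. Since $Pg_j=s\,\nu(Q^jg)$, we obtain \eqref{eq:renewal}.

The last assertion follows from $\mu_m(s)\leq W_m\to W$, dominated convergence and \eqref{eq:regen}.
\end{proof}

The last lemma lets us pass from a single ancestor to an arbitrary initial population.

\begin{lem}[Changing the initial population]\label{lem:initial}
Let $g$ be bounded, and let $A$ be the set of types $x$ such that $\mu_n(g)\to0$ $\PP_x$-a.s. If $\bP(X_m\in A)\to1$, then $\mu_n(g)\to0$ $\PP$-a.s.
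\end{lem}

\begin{proof}
We may assume $|g|\leq1$. Fix $m$ and a finite set $F$ of labels of generation $m$. Call an individual $u$ of generation $m$ good if $u\in F$ and $x_u\in A$. The descendants of the finitely many good individuals contribute $o(1)$ to $\mu_n(g)$. The contribution of all other individuals is bounded by their total weight, which is a nonnegative martingale for $n\geq m$. By Fatou's lemma,
\[
\E\Big[\limsup_n|\mu_n(g)|\Big]\leq\E\Big[\sum_{|u|=m}w_u\one_{\{u\text{ is not good}\}}\Big].
\]
As $F$ increases to the set of all labels of generation $m$, the right-hand side decreases to $W_0\,\bP(X_m\notin A)$. We then let $m\to\infty$.
\end{proof}

\subsection{Proof of (i) and (ii)}

We now work under Assumption~\ref{ass:erg}. A regenerative set need not exist, but one can be created by applying the splitting technique of \citet{Num84} along the lineages.

\begin{prop}[Maximal inequality]\label{prop:max}
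There is a constant $c<\infty$ such that, for every nonnegative $g\in L^1(\pi)$,
\[
\limsup_{n\to\infty}\mu_n(g)\leq c\,W\,\pi(g)\qquad\text{a.e.}
\]
\end{prop}

\begin{proof}
The kernel $P$ is $\pi$-irreducible with invariant law $\pi$, and $\mathcal A$ is countably generated. By the existence theorem for small sets \citep[Theorem~5.2.2]{MT09}, there are $\ell\geq1$, $\delta>0$, a set $\X_1$ with $\pi(\X_1)>0$ and a probability measure $\nu_1$ such that $P^\ell(x,\cdot)\geq\delta\nu_1$ for all $x\in\X_1$. On a countably generated space, densities between kernels can be chosen jointly measurable. So there is $r:\X^2\to[0,1]$ with
\[
r(x,y)\,P^\ell(x,dy)=\delta\one_{\X_1}(x)\,\nu_1(dy).
\]

Observe the population every $\ell$ generations. Give an individual of type $y$, whose ancestor $\ell$ generations earlier has type $x$, the mark $1$ with probability $r(x,y)$ and the mark $0$ otherwise. Marks are independent given the genealogy, and the root has an arbitrary mark. We obtain a Galton--Watson process with types in $\X'=\X\times\{0,1\}$. It satisfies Assumption~\ref{ass:h} with eigenvalue $\rho^\ell$ and eigenfunction $(x,i)\mapsto h(x)$, and its martingale limit is $W$. Its spinal kernel is $P'((x,i),\cdot)=\Pi(x,\cdot)$, where
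\[
\Pi(x,dy\times\{1\})=\delta\one_{\X_1}(x)\,\nu_1(dy),
\qquad
\Pi(x,dy\times\{0\})=(1-r(x,y))\,P^\ell(x,dy).
\]
The measure $(P')^n((x,i),\cdot)=P^{\ell(n-1)}\Pi(x,\cdot)$ converges in total variation to $\pi'=\pi\Pi$. So $\pi'$ is invariant for $P'$, and its first marginal is $\pi$.

Let us check that $\X_0=\X\times\{1\}$ is regenerative for the marked process. We have $\pi'(\X_0)=\delta\pi(\X_1)>0$ and $\pi'(\,\cdot\mid\X_0)=\nu_1\otimes\delta_1$, so the first identity in \eqref{eq:regen} holds by construction. From any starting point, the marked spinal chain visits $\X_0$ infinitely often with probability at least $\pi'(\X_0)$. This probability is then $1$, by the zero--one law for shift-invariant events proved in Section~\ref{sec:ks}. Let $Q'$ be the kernel $Q$ of the marked chain. For bounded $g\geq0$ on $\X'$, invariance gives $\pi'(g)=\pi'(\one_{\X_0}g)+\pi'(Q'g)$, and by iteration
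\[
\pi'(g)=\sum_{j<n}\pi'\big(\one_{\X_0}(Q')^jg\big)+\pi'\big((Q')^ng\big).
\]
The last term tends to $0$ because $\X_0$ is hit almost surely. This proves the second identity in \eqref{eq:regen} for bounded $g$, and monotone convergence extends it to all $g\geq0$.

Apply Lemma~\ref{lem:renewal} to the marked process and to a function that does not depend on the mark. With $c=1/\pi'(\X_0)$, we get $\limsup_n\mu_{\ell n}(g)\leq cW\pi(g)$ a.e.\ for each nonnegative $g\in L^1(\pi)$. For $0\leq k<\ell$, \eqref{eq:step2} then gives
\[
\limsup_n\mu_{\ell n+k}(g)\leq\limsup_n\mu_{\ell n}(P^kg)\leq cW\pi(P^kg)=cW\pi(g)\qquad\text{a.e.}\qedhere
\]
\end{proof}

We now improve the constant $c$ to $1$. Let $g\in L^1(\pi)$ be nonnegative, and put $e_k=(P^kg-\pi(g))_+$. Then $\pi(e_k)\to0$. For bounded $g$, this follows from Assumption~\ref{ass:erg} by dominated convergence. It extends to all $g$ because $P$ is a contraction of $L^1(\pi)$. By \eqref{eq:step2} and Proposition~\ref{prop:max}, a.e.\ and for every $k$,
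\[
\limsup_n\mu_n(g)\leq\limsup_n\mu_n(P^kg)\leq W\pi(g)+\limsup_n\mu_n(e_k)\leq W\pi(g)+cW\pi(e_k).
\]
Hence $\limsup_n\mu_n(g)\leq W\pi(g)$ a.e.

Apply this bound to $K-g\wedge K$, for $K\in\mathbb N$. Since $\mu_n(1)\to W$, we get
\[
\liminf_n\mu_n(g)\geq\liminf_n\mu_n(g\wedge K)\geq W\pi(g\wedge K).
\]
Letting $K\to\infty$ shows that $\mu_n(g)\to W\pi(g)$ a.e. Taking for $g$ the positive and negative parts of $f/h$ proves (ii).

For (i), let $g=f/h-\tilde h(f)$, which is bounded. By (ii), the set $A$ of Lemma~\ref{lem:initial} has $\pi(A)=1$, so $\bP(X_m\in A)\to1$ by Assumption~\ref{ass:erg}. The lemma gives $\mu_n(g)\to0$ a.s., which is \eqref{eq:slln}. Finally, $|\rho^{-n}Z_n(f)|\leq W_n\sup|f/h|$. If $\Gamma<\infty$ a.s., this bound is uniformly integrable by Theorem~\ref{thm:ks}, and the convergence holds in $L^1$.

\subsection{Proof of (iii)}

\subsubsection*{The positive recurrent case}
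An irreducible, aperiodic and positive recurrent chain on a countable set satisfies Assumption~\ref{ass:erg}. By (i), almost surely $\mu_n(\{y\})\to W\pi_y$ for all $y$, and the total masses $W_n$ converge to $W=\sum_yW\pi_y$. Scheff\'e's lemma gives $\sum_y|\mu_n(\{y\})-W\pi_y|\to0$, which is the claim.

\subsubsection*{The null recurrent case}
Fix $a\in\X$, and let $\pi$ be the invariant measure of $P$. It charges every state, so ``a.e.'' now means $\PP_x$-almost surely for every $x$. The set $\X_0=\{a\}$ is regenerative, since the second identity in \eqref{eq:regen} is the usual description of $\pi$ by the occupation times of an excursion from $a$.

Set $z_n=\mu_n(s)\leq W_n$ and $q_k=\bP_a(T=k)=Q^{k-1}s(a)$. As $\pi(s)=\pi_a<\infty$, Lemma~\ref{lem:renewal} gives, a.e.,
\begin{equation}\label{eq:z}
z_n\leq\sum_{k=1}^nq_kz_{n-k}+o(1).
\end{equation}
We argue pathwise, borrowing a step from the proof of the renewal theorem by \citet{EFP49}. Let $\lambda=\limsup_nz_n<\infty$, choose $n_i\to\infty$ with $z_{n_i}\to\lambda$, and fix $k$ with $q_k>0$. By \eqref{eq:z}, any limit point $\lambda'$ of $(z_{n_i-k})_i$ satisfies $\lambda\leq q_k\lambda'+(1-q_k)\lambda$. Hence $z_{n_i-k}\to\lambda$, and by induction $z_{n_i-jk}\to\lambda$ for every $j\in\mathbb N$.

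Fix $N\geq1$. By \eqref{eq:step2},
\[
\sum_{j=0}^Nz_{n-jk}\leq\mu_{n-Nk}\Big(\sum_{j=0}^NP^{jk}s\Big)+o(1).
\]
For every $y$, the strong Markov property at the first visit to $a$ after time $0$ gives
\[
\sum_{j=0}^NP^{jk}s(y)\leq\sum_{m=1}^{Nk+1}P^m_{ya}\leq\sum_{m=0}^{Nk}P^m_{aa}.
\]
Taking $n=n_i\to\infty$, we find $(N+1)\lambda\leq W\sum_{m\leq Nk}P^m_{aa}$. By null recurrence $P^m_{aa}\to0$, so letting $N\to\infty$ yields $\lambda=0$.

By \eqref{eq:step2} again, $\mu_{n+1}(\{a\})\leq z_n+o(1)$, so $\mu_n(\{a\})\to0$ $\PP_x$-a.s.\ for every $x$. Lemma~\ref{lem:initial} extends this to every initial population. Since $a$ was arbitrary, Theorem~\ref{thm:types} is proved.

\section{Application to age-structured populations}\label{sec:appli}

Consider a Crump--Mode--Jagers process in discrete time, started from one individual born at time $0$. Each individual $i$ carries an independent copy $(\xi^i,\chi^i)$ of a pair of random sequences $(\xi,\chi)$. Here $\xi_k$ is the number of children it has at age $k\geq1$, and $\chi_j\geq0$ is its score at age $j\geq0$. The entries of these sequences may depend on each other arbitrarily. If $\tau_i$ is the birth time of $i$, the total score at time $n$ is
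\[
Z^\chi_n=\sum_{i:\,\tau_i\leq n}\chi^i_{n-\tau_i}.
\]
Assume that $\gcd\{k:\E[\xi_k]>0\}=1$ and that, for some $\rho>1$,
\begin{equation}\label{eq:malthus}
\sum_{k\geq1}\rho^{-k}\E[\xi_k]=1,
\qquad
\beta=\sum_{k\geq1}k\rho^{-k}\E[\xi_k]<\infty,
\qquad
\hat\chi=\sum_{j\geq0}\rho^{-j}\E[\chi_j]<\infty .
\end{equation}
These are the hypotheses under which the renewal theorem gives $\rho^{-n}\E[Z_n^\chi]\to\hat\chi/\beta$. The almost sure theorem of \citet{Ner81}, and its lattice version by \citet{Gat00}, impose further regularity conditions on $\xi$ and $\chi$. In the present setting none is needed.

\begin{cor}
Under these hypotheses, $\rho^{-n}Z^\chi_n\to W\hat\chi/\beta$ almost surely, where $W$ is the limit of the martingale $W_n=\sum_{i:\,\tau_i<n}\ \sum_{k\geq n-\tau_i}\rho^{-\tau_i-k}\xi^i_k$, $n\geq1$.
\end{cor}

\begin{proof}
Represent an individual who will be born in $k$ steps by a particle of type $k$, and let $\X=\{k\in\mathbb N:\sum_{l>k}\E[\xi_l]>0\}$. A particle of type $k\geq1$ has one child, of type $k-1$. A particle of type $0$ has $\xi_{k+1}$ children of type $k$, for each $k$. Assumption~\ref{ass:h} holds with $h(k)=\rho^{-k}$, and the additive martingale is the one in the statement.

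The spinal chain returns to $0$ after $k$ steps with probability $\rho^{-k}\E[\xi_k]$. It is thus irreducible, aperiodic and positive recurrent, with $\tilde h_0=\pi_0=1/\beta$. The number of births at time $n$ is $Z_n(\{0\})$, and by Theorem~\ref{thm:types},
\[
b_n=\rho^{-n}Z_n(\{0\})\longrightarrow W/\beta\qquad\text{almost surely.}
\]

Now regard $\chi$ as part of the reproduction of a particle of type $0$. Let $\phi_j$ be $\rho^{-j}\chi_j$ for the root if the root has type $0$, and $0$ otherwise. These functionals depend only on the type and reproduction of the root, so the proof of Lemma~\ref{lem:local} applies to them unchanged. Since $\pi_0>0$, \eqref{eq:local1} holds $\PP_0$-almost surely, and it reads
\[
\rho^{-n}Z_n^\chi=\sum_{j=0}^nb_{n-j}\,\E\big[\rho^{n-j}\wedge\rho^{-j}\chi_j\big]+o(1).
\]
The $j$th term converges to $W\rho^{-j}\E[\chi_j]/\beta$ and is at most $\rho^{-j}\E[\chi_j]\sup_mb_m$. By \eqref{eq:malthus}, dominated convergence applies and gives the result.
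\end{proof}

\end{document}
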